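\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\V}{{\cal V}}
\begin{document}

\begin{center}
{\bf {\Large Completeness of the (Anti-)chiral Superfield Approach to
Nilpotent Symmetries: Arbitrary Local Field Theories}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:} In the (anti-)chiral superfield approach, a nilpotent symmetry is recovered by
requiring some of its invariants to be independent of a Grassmannian coordinate. The method has
been applied to one model at a time, with invariants found by trial. We determine its exact
scope. Consider a local theory with $n$ field components in any dimension, and $N$ linearly
independent, nilpotent and mutually anticommuting polynomial transformations. We prove that, for
any number of Grassmannian variables, the only superfields obeying the invariant restrictions are
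those generated by these transformations with constant parameters. We also find the least number
of restrictions that has this effect. It is exactly $n$ if no non-zero combination of the
transformations vanishes when the fermionic fields are set to zero, and we give $n$ suitable
invariants in closed form. In every other case it is infinite. Non-trivial Curci-Ferrari
restrictions are characterized by the same invariants, and the full superfield expansions follow
without a horizontality condition. For the 2$D$ self-dual chiral boson, the restrictions used so
far admit infinitely many spurious solutions. We replace them by six restrictions that fix the
BRST and anti-BRST transformations together, and six that fix the co-BRST and anti-co-BRST
transformations together.

\newpage

\section{Introduction}

The two-dimensional (2$D$) self-dual chiral boson is a convenient test case for the
Becchi-Rouet-Stora-Tyutin (BRST) formalism, because it has four nilpotent symmetries: BRST,
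anti-BRST, co-BRST and anti-co-BRST [1]. Srinivas, Bhanja and Malik [2] recovered all four from
symmetry invariant restrictions on (anti-)chiral superfields. In this paper we turn their
procedure into a theorem for arbitrary local theories and find how many restrictions it needs.

In the superfield approach of Bonora and Tonin [3], the fields are expanded in two Grassmannian
variables $(\theta,\bar\theta)$. The coefficients of the expansion, called secondary fields, are
fixed by a horizontality condition on a super curvature. This method was applied to the chiral
boson in [4]. The (anti-)chiral approach keeps one Grassmannian variable and needs no curvature.
One lists a few invariants of the symmetry, substitutes the superfields into them, and demands
that the Grassmannian variable drop out.

Other applications include the Abelian 2-form theory [5], interacting Abelian and non-Abelian
1-form theories [6,7], the modified Proca theory [8] and the massive 2-form theory [9]. In [2] the
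method was thought to require a trivial Curci-Ferrari (CF) restriction [10]. Particular models
with non-trivial CF restrictions were nevertheless treated in [7,9], where these restrictions
appear through the coupled Lagrangian densities and the conserved charges (see also [11]).

Three questions are left open by these works. First, do the restrictions determine the secondary
fields? Equations such as $fC=0$ are solved in [2,5,7] by choosing $f$ proportional to $C$, but
they have many other solutions. Second, which invariants should be used, and how many? The authors
of [7] note that theirs come from trial and error, no rule being available. Finally, what is the
general relation between the chiral restrictions, the CF restrictions and the full superfields?
We answer all three for polynomial transformations. The answers cover the off-shell (anti-)BRST
symmetries of Yang-Mills theories with matter, of their supersymmetric extensions and of Abelian
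$p$-forms for every $p$, as well as (anti-)co-BRST symmetries and nilpotent supersymmetries.

Several of our tools have precedents in algebra. Even locally nilpotent derivations of a domain
that share a kernel are proportional over that kernel [12]. Invariants of free actions of odd
additive supergroups are studied in [13-15] by means of odd functions that serve as coordinates
along the orbits, and our explicit invariants use this idea. Grassmann algebras with a derivation
have a primeness property [16] that is related to the separation argument of Sec.~4. We also use
the classical Wronskian argument [17] and a standard way of counting in algebras of subexponential
growth [18]. These results do not give ours, since our algebras have zero divisors, our actions
need not be free, and the count concerns differential equations.

The paper is organized as follows. In Sec.~2 we fix the notation and state the results. Sec.~3
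treats the chiral boson. Uniqueness is proved in Sec.~4, and the number of restrictions is
determined in Sec.~5. Sec.~6 deals with absolute anticommutativity and the CF restrictions. We
conclude in Sec.~7.

\section{Preliminaries: Local Formulation}

Let $\omega^1,\dots,\omega^n$ be the components of all the fields of a theory in $D\geq1$
dimensions, including ghosts and auxiliary fields. We denote the bosonic ones by $y^k$ and the
fermionic ones by $\psi^j$. A {\it jet} is a derivative $\omega^i_\alpha=\partial^\alpha\omega^i$,
where $\alpha=(\alpha_0,\dots,\alpha_{D-1})$. Its order is $|\alpha|$ and its $t$-order is
$\alpha_0$. The time derivative is written as $\partial$ or as an overdot. The local functions
form the algebra $\A$ of complex polynomials in the jets.

The {\it fermion degree} of a monomial is the number of fermionic jets in it. The {\it body}
$f^\circ$ of $f\in\A$ is its part of fermion degree zero. The bodies form an integral domain
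$\A_0$, whose non-zero elements are not zero divisors in $\A$. Let $\K$ be the fraction field of
$\A_0$, and let $\A_\K$ be $\A$ with denominators from $\A_0$ allowed. If $f\in\A_\K$ is not
constant and $q$ is the largest $t$-order of a jet on which it depends, the chain rule gives,
for $M\geq1$,
\begin{equation}\label{top}
\partial^M f=\sum_{u\ {\rm of}\ t\text{-order}\ q}(\partial^M u)\,\frac{\partial f}{\partial u}
+\bigl(\text{terms of $t$-order less than } q+M\bigr).
\end{equation}
All derivatives with respect to jets are left derivatives. It follows that
\begin{equation}\label{const}
f\in\A_\K,\quad \dot f=0\qquad\Longrightarrow\qquad f\in\mathbb C .
\end{equation}

A {\it variation} is an even or odd derivation $\delta$ of $\A$ that commutes with all spacetime
derivatives. It is specified by $n$ arbitrary polynomials $R^i=\delta\omega^i$ of the appropriate
parity:
\begin{equation}\label{lin}
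\delta f=\sum_{i,\alpha}(\partial^\alpha R^i)\,\frac{\partial f}{\partial\omega^i_\alpha}.
\end{equation}
We are given $N\geq1$ linearly independent odd variations with
\begin{equation}\label{family}
s_a\,s_{a'}+s_{a'}\,s_a=0,\qquad a,a'=1,\dots,N .
\end{equation}
Let $\V$ be their span over $\mathbb C$. The (anti-)chiral approach is the case $N=1$. An
{\it invariant} is an $I\in\A$ of definite parity with $s_aI=0$ for all $a$. The operator
\begin{equation}
S=s_1s_2\cdots s_N
\end{equation}
obeys $s_aS=0$, so it produces invariants. We call a list of invariants {\it complete} if every
variation that annihilates the list belongs to $\V$. In particular, no non-zero even variation
annihilates a complete list.

This is the notion that the superfield method requires. Take any finite number of Grassmannian
variables and general superfields
\begin{equation}
\Omega^i=\omega^i+\sum_{P\neq\emptyset}\theta^P R^i_P,\qquad R^i_P\in\A ,
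\end{equation}
where $\theta^P$ runs over the Grassmannian monomials and $\Omega^i$ has the parity of $\omega^i$.
The restriction attached to $I$ is $I[\Omega]=I[\omega]$. For a single variable $\bar\theta$ we
have $I[\Omega]=I+\bar\theta\,\delta I$, where $\delta$ is the odd variation defined by the
secondary fields. In general, {\it the solutions of the restrictions of a complete list are exactly}
\begin{equation}\label{exp}
\Omega^i=E_\eta\,\omega^i,\qquad E_\eta=\exp\Bigl(\sum_a\eta^as_a\Bigr),
\end{equation}
{\it where the $\eta^a$ are odd polynomials in the Grassmannian variables with constant
coefficients.}

To see this, note that $E_\eta$ is an algebra automorphism that commutes with the spacetime
derivatives and fixes all invariants. Thus \eqref{exp} is a solution. By \eqref{family},
$E_\eta E_{\eta'}=E_{\eta+\eta'}$. Now let $H$ be the substitution $\omega\to\Omega$ of any
solution, extended linearly over the Grassmannian variables. Suppose that
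$H=1+\sum_{|P|=k}\theta^P\delta_P$ up to higher degree. Since $H$ preserves products, each
$\delta_P$ is a variation of parity $k$, and it annihilates the list. Hence $\delta_P=0$ for even
$k$ and $\delta_P\in\V$ for odd $k$. For a suitable $\eta$, the solution $E_{-\eta}H$ therefore
equals $1$ through degree $k$. After finitely many steps we reach $1$, which proves \eqref{exp}.

For $N=1$ and one variable, \eqref{exp} reads $\Omega=\omega+c\,\bar\theta\,s\,\omega$ with a
single constant $c$. For an anticommuting (anti-)BRST pair and two variables it gives, up to a
linear substitution of $(\theta,\bar\theta)$, the full expansion
\begin{equation}\label{full}
\Omega=\omega+\bar\theta\,s_b\,\omega+\theta\,s_{ab}\,\omega
+\theta\bar\theta\,s_b\,s_{ab}\,\omega .
\end{equation}
Conservation of ghost number reduces the substitution to separate rescalings of $\theta$ and
$\bar\theta$.

Finally, we call the family {\it regular} if no non-zero $s\in\V$ has $(s\psi^j)^\circ=0$ for all
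$j$. A BRST transformation with a Nakanishi-Lautrup field, $s_b\bar C=iB$, is regular. Our main
results are the following.

\begin{itemize}
\item[\bf (A)] {\it The invariants $Sf$, where $f$ is a product of at most $N+1$ jets, always form
a complete list.}
\item[\bf (B)] {\it A list of fewer than $n$ invariants is never complete.}
\item[\bf (C)] {\it If the family is regular, the $n$ invariants \eqref{list} below form a
complete list.}
\item[\bf (D)] {\it If the family is not regular, no finite list is complete.}
\end{itemize}
In (B) and (D), the odd variations annihilating the list form an infinite-dimensional space. The
failure thus occurs already for (anti-)chiral superfields.

\section{(Anti-)BRST and (Anti-)co-BRST Symmetries: Self-Dual Chiral Boson}

The model of [2] has $n=6$ fields: the bosons $\phi,v,\lambda,B$ and the fermions $C,\bar C$. Put
$\Pi=\dot\phi-\dot v+v'-\phi'$, where a prime is the space derivative. The non-zero
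transformations are
\begin{equation}\label{model}
\begin{array}{lll}
s_b\phi=s_bv=-C, & s_b\lambda=\dot C, & s_b\bar C=iB,\\[2pt]
s_{ab}\phi=s_{ab}v=-\bar C,\quad & s_{ab}\lambda=\dot{\bar C},\quad & s_{ab}C=-iB,\\[2pt]
s_d\phi=s_dv=\tfrac12\dot{\bar C}, & s_d\lambda=\bar C, & s_dC=-\tfrac i2\Pi,\\[2pt]
s_{ad}\phi=s_{ad}v=\tfrac12\dot C, & s_{ad}\lambda=C, & s_{ad}\bar C=\tfrac i2\Pi .
\end{array}
\end{equation}
The BRST restrictions in Eq.~(11) of [2], together with the absence of an expansion for $B$,
correspond to the eight invariants
\begin{equation}\label{old}
B,\quad C,\quad \phi-v,\quad \phi C,\quad \lambda\dot C,\quad \lambda+\dot\phi,\quad
B(\phi+v)-2i\bar CC,\quad \dot B\lambda+i\dot{\bar C}\dot C .
\end{equation}
Let $p$ be any polynomial in the bosonic jets. Consider the odd variation that vanishes on all
fields except for
\begin{equation}
\delta\bar C=C\,\dot C\,\ddot C\;\bar C\,\dot{\bar C}\,\ddot{\bar C}\;p .
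\end{equation}
It has the same ghost number as $s_b$. We have $(\delta\bar C)\,C=0$, and
$(\delta\dot{\bar C})\,\dot C=0$ because $\delta\dot{\bar C}$ is divisible by $C\dot C$. Hence
$\delta$ annihilates \eqref{old}. In the same way, $\delta C=\bar C\dot{\bar C}C\dot C\,p$ solves
the co-BRST restrictions in Eq.~(23) of [2], where $C$ occurs only in $\bar CC$ and
$\dot{\bar C}C$. Exchanging $C$ and $\bar C$ gives spurious solutions for the other two symmetries.
The transformations obtained in [2] are correct, but the restrictions used there do not single
them out.

Consider instead the following six joint invariants of $s_b$ and $s_{ab}$:
\begin{equation}\label{newb}
B,\qquad \phi-v,\qquad \lambda+\dot\phi,\qquad B\phi-i\bar CC,\qquad
B\dot C-\dot BC,\qquad B\dot{\bar C}-\dot B\bar C .
\end{equation}
Let $\delta$ annihilate them. Then $\delta B=0$, and the last two entries say that $\delta C/B$
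and $\delta\bar C/B$ have zero time derivative. By \eqref{const},
$\delta\bar C=i\,c\,B$ and $\delta C=-i\,\bar c\,B$ with constants $c,\bar c$. If $\delta$ is
even, parity forces $c=\bar c=0$, and the other entries give $\delta=0$. If $\delta$ is odd, the
fourth entry gives
\begin{equation}
B\,\delta\phi=i\,(\delta\bar C\;C-\bar C\,\delta C)=-B\,(c\,C+\bar c\,\bar C).
\end{equation}
With $\delta v=\delta\phi$ and $\delta\lambda=-\delta\dot\phi$ we obtain
$\delta=c\,s_b+\bar c\,s_{ab}$. The list \eqref{newb} is therefore complete. By \eqref{full} it
also fixes the $\theta\bar\theta$ components, which were derived in [4] with the help of a
horizontality condition.

For $s_d$ and $s_{ad}$ we take
\begin{equation}\label{newd}
B,\qquad \phi-v,\qquad \dot\lambda-2\phi,\qquad \Pi\lambda+2i\bar CC,\qquad
\Pi\dot C-\dot\Pi C,\qquad \Pi\dot{\bar C}-\dot\Pi\bar C .
\end{equation}
The second entry implies $\delta\Pi=0$, and the last two give $\delta C=-\frac i2c\,\Pi$ and
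$\delta\bar C=\frac i2\bar c\,\Pi$. An even $\delta$ again vanishes. For odd $\delta$ the fourth
entry gives $\delta\lambda=c\,\bar C+\bar c\,C$, and the third gives
$\delta\phi=\frac12\delta\dot\lambda$. Thus $\delta=c\,s_d+\bar c\,s_{ad}$.

To isolate a single symmetry, one replaces the fifth entry by $C$ (for $s_b$ or $s_{ad}$), or the
sixth by $\bar C$ (for $s_{ab}$ or $s_d$). By (B), none of these lists can be replaced by a
shorter one.

\section{Uniqueness of the Nilpotent Symmetries: Superfield Approach}

The obstacle in a general theory is that one cannot divide by ghosts. We avoid division by using
derivatives of all orders to separate the factors of a product. Let $\A'$ be a supercommutative
algebra freely generated by $\partial^ku$, $k\geq0$, where $u$ runs over any set of bosonic and
fermionic symbols. The algebra $\A$ has this form, the $u$ being the fields and their space
derivatives. We claim that, for any finite set of elements $f_{rl}\in\A'$,
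\begin{equation}\label{sep}
\sum_r(\partial^{k_0}f_{r0})\cdots(\partial^{k_N}f_{rN})=0\ \ \text{for all } k_0,\dots,k_N
\quad\Longrightarrow\quad \sum_rf_{r0}\otimes\cdots\otimes f_{rN}=0 ,
\end{equation}
where the tensor product is over $\mathbb C$.

Suppose that the $f_{rl}$ contain only the $\partial^ku$ with $k\leq K$, and put $M=(K+1)(N+1)$.
For $z\in\mathbb C$ define
\begin{equation}
\tau_z(f)=\sum_{k\geq0}\frac{z^k}{k!}\,\partial^kf\,\Big|_{\partial^mu=0\ {\rm for\ all}\ m\geq M}.
\end{equation}
The sum is finite, and $\tau_z$ preserves products by the Leibniz rule. The polynomial
$p_u(z)=\tau_z(u)$ has the $M$ independent coefficients $\partial^ku/k!$, $k<M$, and
$\tau_z(\partial^ku)=p_u^{(k)}(z)$. The hypothesis of \eqref{sep} implies
\begin{equation}\label{taylor}
\sum_r\tau_0(f_{r0})\,\tau_1(f_{r1})\cdots\tau_N(f_{rN})=0 .
\end{equation}
By Hermite interpolation, the $M$ quantities $p_u^{(k)}(z)$ with $0\leq k\leq K$ and
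$z=0,1,\dots,N$ are linearly independent combinations of the coefficients of $p_u$. They can thus
be taken as free generators. The $N+1$ factors in \eqref{taylor} are then copies of the $f_{rl}$
written in disjoint sets of generators, and \eqref{sep} follows.

We prove (A) in a more general form, which is needed below. Let ${\cal B}$ be any supercommutative
algebra with unit and with an even derivation $\partial$. Let $s_1,\dots,s_N$ be odd derivations
of ${\cal B}$ that commute with $\partial$ and obey \eqref{family}. Let $\pi:{\cal B}\to\A'$ be a
parity preserving homomorphism commuting with $\partial$, such that the maps $X_a=\pi s_a$ are
linearly independent. Finally, let $\delta:{\cal B}\to\A'$ be an even or odd linear map commuting
with $\partial$, with
\begin{equation}
\delta(fg)=\delta f\;\pi g+(-1)^{|\delta||f|}\,\pi f\;\delta g .
\end{equation}
The statement is
\begin{equation}\label{rigid}
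\delta S=0\qquad\Longrightarrow\qquad \delta=\sum_a\rho^a\,\pi s_a,\qquad\rho^a\in\mathbb C .
\end{equation}

We first normalize the maps. Write $[m]f$ for the coefficient of a monomial $m$ in $f\in\A'$. A
change of basis of the $s_a$ multiplies $S$ by a non-zero constant. By Gaussian elimination we may
therefore assume that there are $f_a\in{\cal B}$ of definite parity and monomials $m_a$ such that
$[m_a]X_{a'}f_a$ is $1$ for $a=a'$ and $0$ otherwise. Since $s_aS=0$, we may subtract a
combination of the $X_a$ from $\delta$ and arrange that
\begin{equation}\label{pivot}
[m_a]\,\delta f_a=0,\qquad a=1,\dots,N .
\end{equation}
For even $\delta$ this already holds by parity, and nothing is subtracted. It remains to show that
the resulting map $X_0=\delta$ is zero. If it is not, choose $f_0$ of definite parity and a
monomial $m_0$ with $[m_0]X_0f_0\neq0$.

For a linear map $T:{\cal B}\to\A'$, define $[T,g](h)=T(gh)-(-1)^{|T||g|}\pi g\;T(h)$. We take
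$N+1$ successive brackets of $T=\delta s_1\cdots s_N=0$ with $g_0,\dots,g_N$ and evaluate at $h=1$.
In the Leibniz expansion, the bracket with $g_l$ removes the terms in which no derivation acts on
$g_l$. There are $N+1$ derivations, so exactly one acts on each $g_l$ in the surviving terms:
\begin{equation}
\sum_\sigma\pm\,(X_{\sigma(0)}g_0)\cdots(X_{\sigma(N)}g_N)=0 .
\end{equation}
Here $\sigma$ runs over the permutations of $\{0,\dots,N\}$, and the signs depend only on $\sigma$
and on the parities. Setting $g_l=\partial^{k_l}f_l$ and using \eqref{sep}, we find
\begin{equation}
\sum_\sigma\pm\,X_{\sigma(0)}f_0\otimes\cdots\otimes X_{\sigma(N)}f_N=0 .
\end{equation}
Consider the coefficient of $m_0\otimes\cdots\otimes m_N$. By the normalization and \eqref{pivot},
a term contributes only if $\sigma(a)=a$ for $a=1,\dots,N$. The coefficient is thus
$\pm[m_0]X_0f_0\neq0$. This contradiction proves \eqref{rigid}.

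For (A) we take ${\cal B}=\A'=\A$ and $\pi=1$. The $f_l$ can then be chosen to be jets, so that
$\delta S$ is evaluated only on products of at most $N+1$ jets. This completes the proof of (A).

Two other cases of \eqref{rigid} deserve mention. The first concerns symmetries that are nilpotent
only on-shell. Let $D\geq2$, and suppose that the equations of motion express each
$\partial_t^{m_i}\omega^i$ as a polynomial in the Cauchy data $\partial_t^k\omega^l$, $k<m_l$, and
their space derivatives. The on-shell algebra is freely generated by these quantities. Applying
\eqref{rigid} with $\partial$ a space derivative, we see that the on-shell invariants determine
the on-shell transformations.

The second concerns supercharges that anticommute only up to gauge transformations, such as the
four supercharges of one chirality in off-shell 4$D$ ${\cal N}=2$ super Yang-Mills theory. Take
${\cal B}$ to be the gauge invariant local functions and $\pi$ the inclusion. Then \eqref{family}
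holds on ${\cal B}$, and the action of the supercharges on ${\cal B}$ is determined by their
joint invariants.

\section{Number of Invariant Restrictions: Exact Result}

For a finite list of invariants, \eqref{lin} defines a system of linear differential equations
$L(R)=0$ for $R=(R^1,\dots,R^n)\in\A^n$, with one equation for each invariant. Let $L^\circ$ be
obtained from $L$ by replacing every coefficient by its body. The operator $L^\circ$ preserves the
fermion degree and $L-L^\circ$ raises it. Consequently, {\it the part of lowest fermion degree of
a solution of $L(R)=0$ solves $L^\circ(R)=0$.}

\medskip\noindent
{\it Fewer than $n$ restrictions.} Give the jet $\omega^i_\alpha$ the weight $1+|\alpha|$, and let
$v_k$ be the dimension of the space of polynomials of weight at most $k$. There are at most
$n\,l^{D-1}$ jets of weight $l$, and the product $\prod_{l\geq1}(1-z^l)^{-n\,l^{D-1}}$ converges
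for $0<z<1$. Hence $v_k$ grows more slowly than any exponential.

The theory contains a fermionic field $\psi$, because $s_1\neq0$. Inserting $\psi$ into a monomial
that lacks it, or deleting it from one that has it, reverses the parity and changes the weight by
one. The even and the odd polynomials of weight at most $k$ therefore each form a space of
dimension between $v_{k-1}/2$ and $v_{k+1}/2$.

The operator $L$ raises the weight by at most a constant $c$. If there are at most $n-1$
invariants, each of definite parity, the odd variations of weight at most $k$ that solve $L(R)=0$
form a space of dimension at least
\begin{equation}\label{count}
\tfrac12\,\bigl[\,n\,v_{k-1}-(n-1)\,v_{k+c+1}\bigr].
\end{equation}
Since the growth is subexponential, $v_{k+c+1}<(1+\frac1{2n})\,v_{k-1}$ for infinitely many $k$.
For these $k$, \eqref{count} exceeds $v_{k-1}/4$, which is unbounded. This proves (B). As an
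illustration, the co-BRST calculation of [5] imposes seven restrictions on eighteen secondary
components, so it cannot fix them without further assumptions.

\medskip\noindent
{\it Regular families: the invariants.} To each fermionic jet $u$ we attach the vector
$b(u)\in\A_0^N$ with entries $b_a(u)=(s_au)^\circ$. Clearly $b(\dot u)=\partial\,b(u)$. We go
through the fermionic fields one by one. For each, we keep $\psi^j,\dot\psi^j,\ddot\psi^j,\dots$
as long as their vectors, together with those kept earlier, remain linearly independent over $\K$.
Let $\nu_j\geq0$ be the number kept for $\psi^j$, and let $h_j=\partial^{\nu_j}\psi^j$ be the first
jet that is rejected.

The span $U\subset\K^N$ of the kept vectors contains every $b(\psi^j)$ and is stable under
$\partial$. Its annihilator is then stable under $\partial$ as well. Suppose that the annihilator
is non-zero. Choose in it a non-zero vector $\rho$ with the fewest non-zero entries, and normalize
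one entry to $1$. The vector $\dot\rho$ has fewer non-zero entries, so $\dot\rho=0$ and $\rho$ is
constant by \eqref{const}. But then $\sum_a\rho^as_a$ contradicts regularity. Thus $U=\K^N$, and
exactly $N$ jets $g_1,\dots,g_N$ are kept. We put
\begin{equation}
G=g_1\cdots g_N,\qquad \beta=\det\bigl[b_a(g_l)\bigr]\neq0 .
\end{equation}
Let $r\geq0$ bound the $t$-orders of the jets in $\beta$, and choose $M>r$. Our list has one
invariant for each field:
\begin{equation}\label{list}
I^k=S\bigl[\,G\,(y^k+\partial^My^k)\bigr],\qquad\qquad
J^j=S\bigl[\,G\;\partial^{\nu_j}\psi^j\bigr].
\end{equation}

To compute $L^\circ$ we need the body of $I^k$ and the part of $J^j$ of fermion degree one. The
only part of $s_a$ that lowers the fermion degree is $s_a^\circ=\sum_ub_a(u)\,\partial/\partial u$,
summed over the fermionic jets. These operators are $\A_0$-linear and mutually anticommuting, and
$s_1^\circ\cdots s_N^\circ G=\pm\beta$. Therefore
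\begin{equation}\label{body}
(I^k)^\circ=\pm\beta\,(y^k+\partial^My^k).
\end{equation}
The part of $J^j$ of degree one is $s_1^\circ\cdots s_N^\circ(Gh_j)$. It is an $\A_0$-linear
combination of $h_j$ and the $g_l$, the coefficient of $h_j$ being $\pm\beta$, and it is
annihilated by every $s_a^\circ$. It thus equals
\begin{equation}\label{degone}
\pm\beta\Bigl(h_j-\sum_l\kappa_{jl}\,g_l\Bigr),\qquad\text{where}\quad
b(h_j)=\sum_l\kappa_{jl}\,b(g_l),\quad\kappa_{jl}\in\K .
\end{equation}
The system $L^\circ(R)=0$ splits into equations for the components of $R$ along the fermionic
fields and equations for its components along the bosonic fields.

\medskip\noindent
{\it Regular families: the fermionic fields.} For $u=\partial^m\psi^j$, write $R(u)$ for the
$m$-th time derivative of the $\psi^j$ component of $R$. By \eqref{degone}, the equations are
$R(h_j)=\sum_l\kappa_{jl}R(g_l)$. Since $\beta\neq0$, there are unique $\rho^a\in\A_\K$ such that
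\begin{equation}\label{rho}
R(u)=\sum_a\rho^a\,b_a(u)
\end{equation}
for $u=g_1,\dots,g_N$. The equations say that \eqref{rho} also holds for every $u=h_j$. Now each
$\dot g_l$ is either another kept jet or one of the $h_j$. Differentiating \eqref{rho} for
$u=g_l$ and comparing with \eqref{rho} for $u=\dot g_l$ gives $\sum_a\dot\rho^a\,b_a(g_l)=0$ for
all $l$. Hence $\dot\rho^a=0$, and the $\rho^a$ are constants. Each $\psi^j$ is itself a kept jet
or equals $h_j$, so $R(\psi^j)=\sum_a\rho^a(s_a\psi^j)^\circ$.

\medskip\noindent
{\it Regular families: the bosonic fields.} Let $R^k$ be the component along $y^k$. By
\eqref{body}, the equations are
\begin{equation}\label{bos}
\beta\,(R^k+\partial^MR^k)+(y^k+\partial^My^k)\,\gamma=0,\qquad
\gamma=\sum_{l,\alpha}(\partial^\alpha R^l)\,\frac{\partial\beta}{\partial y^l_\alpha}.
\end{equation}
Let $q$ be the largest $t$-order occurring in any $R^k$, with $q=0$ if all of them are constant.
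The $t$-order of $\gamma$ is at most $q+r$. If $q\geq1$, then by \eqref{top} some
$\beta\,\partial^MR^k$ contains a jet of $t$-order $q+M$, which no other term of its equation
contains. So $q=0$. The terms of \eqref{bos} that contain a jet of $t$-order $M$ now give
\begin{equation}
\beta\sum_{u\ {\rm of}\ t\text{-order}\ 0}(\partial^Mu)\,\frac{\partial R^k}{\partial u}
+(\partial^My^k)\,\gamma=0 .
\end{equation}
Thus $R^k$ depends only on the undifferentiated field $y^k$, and $\beta\,dR^k/dy^k=-\gamma$.
We insert this in \eqref{bos}, cancel $\beta$, and set the derivatives of $y^k$ to zero. The
result is $R^k=y^k\,dR^k/dy^k$, so $R^k=c_k\,y^k$. As $c_k\beta=-\gamma$, all the $c_k$ equal one
constant $c$. Then $\gamma=c\,{\cal E}\beta$, where ${\cal E}$ multiplies each monomial by its
degree. Hence $c\,(1+{\cal E})\beta=0$, which forces $c=0$.

We have shown that every solution of $L^\circ(R)=0$ in $\A^n$ has the form
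$R^i=\sum_a\rho^a(s_a\omega^i)^\circ$ with constant $\rho^a$. In particular, it has fermion degree
zero. Now let $L(R)=0$. The body of $R$ solves the system $L^\circ$, so for suitable constants
$R^i-\sum_a\rho^as_a\omega^i$ is a solution of $L$ with zero body. If it were non-zero, its lowest
part would be a solution of $L^\circ$ of positive fermion degree. This is impossible, and (C) is
proved.

The list simplifies when $N=1$ and $s\bar C$ is a non-zero multiple of a field $B$. Here $\bar C$
and $B$ denote single components. One may then use
\begin{equation}\label{NL}
B,\qquad\quad s\,(\bar C\,\dot{\bar C}),\qquad\quad s\,(\bar C\,\omega^i)\quad
(\omega^i\neq B,\ \bar C).
\end{equation}
Indeed, the fermionic entries are those of \eqref{list} with $G=\bar C$. The bosonic equations
become $R^B=0$ and $BR^k+y^kR^B=0$, and they have only the zero solution.

\medskip\noindent
{\it Families that are not regular.} Fix a finite list, and let $s\in\V$ be non-zero with
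$(s\psi^j)^\circ=0$ for all $j$. The lowest part $Y$ of the vector $(s\,\omega^i)$ has fermion
degree $d\geq1$ and obeys $L^\circ(Y)=0$. Let $K$ bound the orders of the jets in $Y$ and in the
list, and let $\psi^j$ be a field whose jets occur in $Y$.

Denote by ${\cal I}_l$ the ideal generated by the product of all fermionic jets of order at most
$l$. Differentiating a factor of order less than $l$ produces a repeated factor, so
$\partial_\mu{\cal I}_l\subset{\cal I}_{l-1}$. Choose an odd monomial $\chi\in{\cal I}_{3K}$ made
of fermionic jets. Let $M$ exceed the orders of the jets in all $\partial^\alpha\chi$ with
$|\alpha|\leq K$. Let $\Sigma$ be the algebra endomorphism that fixes the bosonic jets and replaces
each fermionic jet $u$ by $\partial^Mu$. The map
\begin{equation}\label{T}
Tf=\sum_\alpha(\partial^\alpha\chi)\;\Sigma\Bigl(\frac{\partial f}{\partial\psi^j_\alpha}\Bigr)
\end{equation}
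is $\A_0$-linear, preserves parity, and commutes with the spacetime derivatives. Hence $R=TY$
defines an odd variation with $L^\circ(R)=0$.

The components of $R$ lie in ${\cal I}_{2K}$, so their derivatives of order at most $K$ lie in
${\cal I}_K$. Every monomial in a coefficient of $L-L^\circ$ contains a fermionic jet of order at
most $K$, and therefore annihilates ${\cal I}_K$. It follows that $L(R)=0$.

To see that $R\neq0$, order the jets by $|\alpha|$, then lexicographically in $\alpha$, and then by
the field index. The highest jet in $\partial^\alpha\chi$ is $\partial^\alpha$ of the highest jet
in $\chi$, so the $\partial^\alpha\chi$ are linearly independent. The two factors in \eqref{T}
involve disjoint sets of jets, and $\Sigma$ is injective, so $TY\neq0$. The fermion degree of $R$
is $\deg\chi+d-1$, and $\deg\chi$ can be arbitrarily large. We obtain infinitely many independent
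solutions, which proves (D).

For example, the minimal Yang-Mills sector, which contains only $A_\mu$ and $C$, is not regular.
Its BRST transformation is determined by all its invariants, but by no finite set of them. Once a
Nakanishi-Lautrup pair $(\bar C,B)$ is added, the $n$ invariants \eqref{NL} are enough.

\section{Nilpotency and Absolute Anticommutativity: Curci-Ferrari Restrictions}

If two odd variations annihilate a list, their anticommutator is an even variation that
annihilates it too. The absence of even solutions therefore enforces both nilpotency and absolute
anticommutativity on the solutions of a complete list. The same observation extends to CF
restrictions.

Let $s_b$ and $s_{ab}$ be nilpotent odd variations whose anticommutator
$\Gamma=s_bs_{ab}+s_{ab}s_b$ need not vanish. Consider a surface in field space obtained by
expressing some fields as local functions of the others. The usual CF restrictions are of this
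type, since they can be solved for auxiliary fields. The substitution is a homomorphism
$\pi:\A\to\A'$ to the algebra of the remaining fields. Assume that $\pi s_b\neq0$. Then
\begin{equation}\label{CF}
\pi\,\Gamma=0\qquad\Longleftrightarrow\qquad
\pi\,s_b\,(s_{ab}I)=0\quad\text{for every BRST invariant } I .
\end{equation}
In words, {\it absolute anticommutativity holds on the surface exactly when the anti-BRST
variation of every BRST invariant is BRST invariant there.}

For the proof, put $\delta=\pi\Gamma$. On a BRST invariant, $\delta I=\pi s_bs_{ab}I$, which gives
one implication. Conversely, the condition on the right gives $\delta s_b=0$. By \eqref{rigid} with
$N=1$, $\delta$ is a constant multiple of $\pi s_b$. Since $\delta$ is even and $\pi s_b$ is odd,
$\delta=0$.

Suppose in addition that $s_b\bar C=\kappa B$ with a constant $\kappa\neq0$, and that $B$ is one of
the remaining fields. Then {\it it suffices to test the $n$ invariants} \eqref{NL}. The first two
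give $\delta B=0$ and $\delta\bar C=cB$, where $c$ is constant by \eqref{const} and zero by parity.
The others give
\begin{equation}
\kappa\,B\;\delta\omega^i=\pi\bar C\;\;\delta(s_b\,\omega^i).
\end{equation}
If $d$ were the lowest fermion degree occurring in any $\delta\omega^i$, the left side would have a
non-zero part of degree $d$ for some $i$. The right side has degree at least $d+1$. Hence
$\delta=0$.

As an example, take Yang-Mills theory with a gauge algebra of dimension $g$. With
$[X,Y]^a=f^{abc}X^bY^c$ and $D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$, the transformations are
\begin{equation}
\begin{array}{llll}
s_bA_\mu=D_\mu C, & s_bC=-\tfrac12[C,C], & s_b\bar C=B, & s_b\bar B=[\bar B,C],\\[2pt]
s_{ab}A_\mu=D_\mu\bar C,\ & s_{ab}\bar C=-\tfrac12[\bar C,\bar C],\ & s_{ab}C=\bar B,\ &
s_{ab}B=[B,\bar C],
\end{array}
\end{equation}
with $s_bB=s_{ab}\bar B=0$. We form \eqref{NL} with one colour component $\bar C^1$. The only
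entries on which $s_bs_{ab}$ is non-zero are $I^c_\mu=s_b(\bar C^1A^c_\mu)$, for which
\begin{equation}
s_bs_{ab}I^c_\mu=B^1\,(D_\mu W)^c-\bar C^1\,[D_\mu W,C]^c,\qquad W=B+\bar B+[C,\bar C].
\end{equation}
The criterion is thus $D_\mu W=0$, and it is met by the CF restriction $W=0$. Because
$s_bW=[W,C]$ and $s_{ab}W=[W,\bar C]$, both transformations act on this surface. Its independent
fields are $A_\mu,C,\bar C,B$. There the two transformations anticommute, and they form a regular
family since $(s_b\bar C)^\circ=B$, $(s_{ab}C)^\circ=-B$ and
$(s_bC)^\circ=(s_{ab}\bar C)^\circ=0$. By (B), (C) and \eqref{full}, the Bonora-Tonin superfields
follow from $(D+3)\,g$ invariant restrictions and from no smaller number. The horizontality
condition is not used.

\section{Conclusions}

We have shown that nilpotent, mutually anticommuting local transformations are always determined,
up to constant linear combinations, by their invariants. The least number of restrictions needed
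equals the number of field components for a regular family, and it is infinite otherwise. The
formulas \eqref{list} and \eqref{NL} supply the rule for choosing invariants that was missing from
the earlier literature. For the self-dual chiral boson, the lists \eqref{newb} and \eqref{newd}
are shorter than those of [2], admit no spurious solutions, and each give two symmetries at once.

A non-trivial CF restriction is no obstacle to the method. It is detected by the chiral invariants
through \eqref{CF}. On a CF surface preserved by both symmetries, the joint invariants fix the
full superfields.

Our results have three limitations. As in all earlier applications, the invariants are built from
known transformations, so the method reconstructs a symmetry and does not discover one from a
Lagrangian. We have also assumed that the transformations and the secondary fields are polynomial.
Finally, the lower bounds (B) and (D) allow arbitrary polynomial secondary fields. If these are
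confined in advance by mass dimension or Lorentz covariance, fewer restrictions may be enough.

It would be interesting to find the least number of restrictions in the two settings described at
the end of Sec.~4, namely on-shell algebras and algebras of gauge invariant operators. Uniqueness
holds there, but the counting of Sec.~5 does not apply directly.

\end{document}
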